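\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The strong spherical maximal function]
{Endpoint bound on the strong spherical\\ maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25, Secondary 14P10}
\keywords{strong spherical maximal function, endpoint estimate, Lorentz space}

\begin{abstract}
We prove that for $d\ge3$ the strong spherical maximal operator maps $L^{p,1}(\R^d)$ to $L^p(\R^d)$ at the critical exponent $p=(d+1)/(d-1)$. Neither Lorentz index can be improved, and for $d=2$ even the restricted weak type estimate fails.
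\end{abstract}
\maketitle

\section{Introduction}

Once the range of $L^p$ boundedness of a maximal operator is known, there remains the question of what happens at the critical exponent. A model case is the spherical maximal operator, which is bounded on $L^p(\R^d)$ exactly when $p>d/(d-1)$, by the theorems of Stein \cite{S} and Bourgain \cite{B2}. At $p=d/(d-1)$ it maps $L^{p,1}$ to $L^{p,\infty}$ if $d\ge3$ (Bourgain \cite{B1}), and it does not if $d=2$ (Seeger--Tao--Wright \cite{STW}).

This note settles the same question for independent dilations of the coordinates. For $\ft\in(0,\infty)^d$ write $y_\ft=(t_1y_1,\dots,t_dy_d)$, and let $\mu_\ft$ be the image of a measure $\mu$ under $y\mapsto y_\ft$. With $\sigma$ the normalized measure on $\mathbb S^{d-1}$, the \emph{strong spherical maximal function} is
\[ \M f(x)=\sup_{\ft}|f*\sigma_\ft(x)|. \]
Its critical exponent is
\[ p_d=\frac{d+1}{d-1}. \]
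In the plane, J. Lee, S. Lee and S. Oh \cite{LLO1} proved $L^p$ boundedness for $p>4$, and the range $p>3$ follows from Chen--Guo--Yang \cite{CGY} and Pramanik--Yang--Zahl \cite{PYZ}. For $d\ge3$ the first result was the range $p>2p_d$ of \cite{LLO2}. Hickman and Zahl \cite{HZ} improved it to $p>2$ and showed that $\M$ is unbounded on $L^p$ for $p\le p_d$. The full range $p>p_d$ for $d\ge4$ was recently obtained by Chen \cite{C} and, independently, by J.~B. Lee, S. Lee and J. Oh \cite{LLO3}. To our knowledge, no estimate for $\M$ at $p=p_d$ was known in any dimension. We prove the following.

\begin{thm}\label{main}
Let $d\ge3$. Then $\|\M f\|_{L^{p_d}}\le C\|f\|_{L^{p_d,1}}$.
\end{thm}

Interpolation with $L^\infty$ recovers the range $p>p_d$. It also follows that $f*\sigma_\ft\to f$ a.e. as $\ft\to0$ for $f\in L^{p_d,1}$. Note that the target space is $L^{p_d}$ and not just weak $L^{p_d}$. The analogous statement for the one-parameter operator is false, as the characteristic function of a ball shows. Theorem \ref{main} is the best possible estimate in the Lorentz scale.

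\begin{thm}\label{sharp}
Let $d\ge2$ and $0<r,s\le\infty$. Then $\M$ is bounded from $L^{p_d,r}$ to $L^{p_d,s}$ if and only if $d\ge3$, $r\le1$ and $s\ge p_d$.
\end{thm}

Our starting point is the local $L^2$ bound $\lambda^{-(d-3)/4}$ at frequency $\lambda$ from \cite{C,LLO3}. For $d\ge4$ and $\ft\in[1,2]^d$, this bound and the argument of \cite{B1} already give restricted weak type. Three further things are needed for Theorem \ref{main}.

First, for $d=3$ we have $p_d=2$, so we need a sharp estimate beyond $L^2$ (Proposition \ref{local}). We deduce it from a tangency bound for ellipsoids with no $\epsilon$-loss. As in Marstrand's work on circles \cite{Ma}, we fix a few ellipsoids and bound the set of centers of those tangent to all of them. For this we use semialgebraic selection, as Katz and Rogers \cite{KR} did for tubes. Second, to reach the target $L^{p_d}$ we must sum over all scales of radii at a fixed frequency (Proposition \ref{sum}). An inequality of this kind for spheres appears in Heo--Nazarov--Seeger \cite{HNS}. Third, the passage to arbitrary $\ft$ must lose nothing, whereas in \cite{C} it costs a power of $\log\lambda$. Here we adapt the bootstrap of Nagel--Stein--Wainger \cite{NSW} to the Littlewood--Paley decomposition of \cite{LLO2}.

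\subsection*{Notation}
The letters $c,C$ stand for positive constants which depend only on $d$ and the Lebesgue exponents and may change from line to line, and $A\lesssim B$ means $A\le CB$. We put $\I=[1,2]^d$ and
\[ \alpha=\frac{d-1}2,\qquad V_j=2^{\alpha j},\qquad \beta(q)=\frac{\alpha+1}q-\alpha. \]
Thus $\beta(p_d)=0$. Convolution in the $i$-th variable is denoted by $*_i$.

\section{Preliminaries and reduction}

Let $d\ge3$, $\mathbb A_j=\{2^{j-1}\le|\xi|\le2^{j+1}\sqrt d\,\}$, and $\M_{loc}f=\sup_{\ft\in\I}|f*\sigma_\ft|$. Theorem \ref{main} rests on two propositions.

\begin{prop}\label{local}
There is $q_d>p_d$, with $q_d=2$ if $d\ge4$, such that
\[ \|\M_{loc}f\|_q\lesssim2^{j\beta(q)}\|f\|_q,\qquad 1\le q\le q_d, \]
whenever $j\ge0$ and $\supp\widehat f\subset\mathbb A_j$.
\end{prop}

When $\widehat f$ is supported in a fixed ball, the bound $\|\M_{loc}f\|_q\lesssim\|f\|_q$ is trivial.

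\begin{prop}\label{sum}
Let $1<q<q_d$ and $l\ge0$. If $\supp\widehat f\subset\mathbb A_0\cap\{|\xi_i|\le2^{1-l}\}$ for some $i$, then
\[ \sum_{j\ge l}2^{-jq\beta(q)}\Big\|\sup_{\ft\in2^j\I}|f*\sigma_\ft|\Big\|_q^q\lesssim2^{-cl}\|f\|_q^q. \]
\end{prop}

In this section we reduce both to incidence estimates.

\subsection{The $L^2$ estimate}
The next lemma is essentially contained in \cite{C,LLO3}. We include a proof, following Chen's argument, to have it in the form we need.

\begin{lem}\label{L2}
If $\supp\widehat f\subset\mathbb A_j$ and $2\le s\le3$, then $\|\M_{loc}f\|_s\lesssim2^{-j(d-3)/4}\|f\|_2$.
\end{lem}

\begin{proof}
By a partition of unity and symmetry, we may replace $\sigma$ by a smooth piece supported in $\{y_d\le-c\}$. Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ near $[c^2,4]$. Fix $x_d$ and write $f^\sharp(v,u)=\zeta(u)f(v,x_d+\sqrt u)$. The average of $f$ at $x=(x',x_d)$ is $\mathcal A_bf^\sharp$, where
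\[ \mathcal A_bG(x',\ft)=\int_{\R^{d-1}}G\big(v,\Gamma(v-x',\ft)\big)b(v-x',\ft)\,dv,\qquad \Gamma(v,\ft)=t_d^2\Big(1-\sum_{i<d}\frac{v_i^2}{t_i^2}\Big), \]
and $b$ is smooth with bounded support. For any such $b$ we claim that
\begin{equation}\label{slice}
\big\|\sup_{\ft\in\I}|\mathcal A_bG|\big\|_{L^s_{x'}}\lesssim\int(1+|\tau|)^{-\frac{d-1}4}\|\mathcal F_uG(\cdot,\tau)\|_2\,d\tau,
\end{equation}
where $\mathcal F_u$ is the Fourier transform in $u$.

To see this, fix $\tau$ and a measurable $\ft(x')$, and consider the operator with kernel $(e^{i\tau\Gamma}b)(v-x',\ft(x'))$. Its $TT^*$ kernel at $(x',y')$ is an oscillatory integral whose phase is, up to a constant, $\tau\sum_i\varphi_i(v_i)$. Here $\varphi_i(v)=a_i'(v-y_i)^2-a_i(v-x_i)^2$ with $a_i,a_i'\in[1/4,4]$. Since $|\varphi_i'(x_i)|\sim|x_i-y_i|$ and $\varphi_i''$ is constant, one of $|\varphi_i'|$, $|\varphi_i''|$ is $\gtrsim|x_i-y_i|$ on the whole interval of integration. Apply van der Corput's lemma, after one integration by parts in each variable to remove the amplitude. This bounds the kernel by
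\[ C\chi_{\{|x'-y'|\le C\}}\prod_{i<d}(1+|\tau||x_i-y_i|)^{-1/2}. \]
As a function of $x'-y'$, this has $L^{s/2}$ norm $O((1+|\tau|)^{-(d-1)/2})$. Young's and Minkowski's inequalities give \eqref{slice}.

Let $\lambda=2^j$ and write $f=\sum_i\partial_i^df_i$ with $\|\partial^\gamma f_i\|_2\lesssim\lambda^{|\gamma|-d}\|f\|_2$. For $i<d$ we have $\mathcal A_b(\partial_{v_i}G)=-\mathcal A_{\partial_ib}G-\mathcal A_{b\partial_i\Gamma}(\partial_uG)$, while $\partial_d$ becomes $2\sqrt u\,\partial_u$. So $\mathcal A_bf^\sharp$ is a finite sum of terms $\mathcal A_{b'}(\partial_u^nf_i^\sharp)$ with $n\le d$. By \eqref{slice} and the Cauchy--Schwarz inequality, each contributes at most
\[ C\lambda^{d-\frac{d-3}4}\big(\|f_i^\sharp\|_2+\lambda^{-2d}\|\partial_u^{2d}f_i^\sharp\|_2\big). \]
As a function of $x_d$, the bracket is $O(\lambda^{-d}\|f\|_2)$ in $L^2$ and in $L^\infty$, hence in $L^s$.
\end{proof}

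Smoothly localized to $\mathbb A_j$ in frequency, $\sigma_\ft$ is bounded by $C2^j(1+|x|)^{-d-1}$ for all $\ft\in\I$. This gives Proposition \ref{local} for $q=1$. By interpolation with Lemma \ref{L2}, it holds for $1\le q\le2$. Only the case $d=3$, $q>2$ remains.

\subsection{Two incidence estimates}\label{statements}
Set
\[ F_{x,\ft}(y)=\sum_{i=1}^d\frac{(y_i-x_i)^2}{t_i^2}-1,\qquad A^\delta(x,\ft)=\{y:|F_{x,\ft}(y)|\le\delta\}. \]
The first estimate says that the points lying in many of these shells cannot look $\alpha$-dimensional at an intermediate scale.

\begin{prop}\label{points}
Let $0<\delta\le r\le1$, $\Lambda\ge1$, and let $\ft:\R^d\to\I$ be measurable. Suppose that $E\subset[0,1]^d$ satisfies
\begin{enumerate}
\item[(i)] $|\{x:y\in A^{\Lambda\delta}(x,\ft(x))\}|\ge\Lambda^{-1}$ for every $y\in E$;
\item[(ii)] $|E|\le\Lambda\delta^{\alpha+1}$, and $|E\cap Q|\le\Lambda\delta^{\alpha+1}r^\alpha$ for every cube $Q$ of side $r$.
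\end{enumerate}
Then $|E|\lesssim\Lambda^C\max(r,\delta/r)^c\,\delta^{\alpha+1}$.
\end{prop}

The second concerns tangencies in $\R^3$. It involves a parameter $0<\rho\le1$, which measures the distance of the normal direction from the coordinate planes. We write $A\lessapprox B$ for $A\le C\rho^{-C}B$, and call a quantity \emph{$\rho$-small} if it is at most $c\rho^C$, with $c$ sufficiently small and $C$ sufficiently large. For $z=(x,\ft)\in[0,1]^3\times\I$ and $\theta\in\R^2$, let
\[ h_z(\theta)=h(z,\theta)=x\cdot(\theta,1)+|(\theta,1)_\ft|, \]
the support function of the ellipsoid $\{F_{x,\ft}=0\}$.

Let $\varepsilon=c\rho^C$ be the number fixed in Section \ref{pairs}. Let $Z\subset[0,1]^3\times\I$ be a cube of side at most $\varepsilon$, and $D$ a disc of radius $\varepsilon$ centered in $[\rho/2,2/\rho]^2$. Suppose $z(x)=(x,\ft(x))\in Z$ is a measurable function on a set $X\subset[0,1]^3$. Put $\Theta=D\cap\delta^{1/2}\Z^2$, tile $\R^3$ by boxes $P$ of dimensions $\delta\times\frac12\delta^{1/2}\times\frac12\delta^{1/2}$, and define
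\[ X_{\theta,P}=\{x\in X:(h_{z(x)}(\theta),\nabla h_{z(x)}(\theta))\in P\},\qquad\theta\in\Theta. \]

\begin{prop}\label{plates}
If $\delta$ is $\rho$-small and $0<m\le1$, then
\[ \sum_{(\theta,P):\,|X_{\theta,P}|\le m}|X_{\theta,P}|^2\lessapprox m^c. \]
\end{prop}

Summing over dyadic $m$, we obtain an absolute exponent $1<v<2$ such that
\begin{equation}\label{lv}
\sum_{\theta,P}|X_{\theta,P}|^v\lessapprox1.
\end{equation}
Propositions \ref{points} and \ref{plates} are proved in Section \ref{incidence}.

\subsection{Proof of Proposition \ref{local}}
Let $d=3$ and $\lambda=\delta^{-1}=2^j$. Write $1$ as a sum of symbols $b$, homogeneous of degree zero, with $O(1)$ symbols for each dyadic $\rho\in[\lambda^{-1/4},1]$, as follows. Each $b$ satisfies $|\partial^\gamma b|\lesssim\rho^{-|\gamma|}$ on $\mathbb S^2$ and is supported in $\{|\xi_i|\le4\rho|\xi|\}$ for some $i$. Unless $\rho$ takes its smallest value, $b$ is also supported in one component of $\{\min_n|\xi_n|\ge\rho|\xi|>0\}$. Fix such a $b$ and a smooth annular cutoff $\zeta$ equal to $1$ on $\mathbb A_0$. Set
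\[ \widehat{K_\ft}(\xi)=\widehat\sigma(\xi_\ft)b(\xi)\zeta(\xi/\lambda),\qquad Tf=\sup_{\ft\in\I}|K_\ft*f|. \]
Recall that $\widehat\sigma(\xi)=\sum_\pm e^{\pm i|\xi|}a_\pm(\xi)$ with symbols $a_\pm$ of order $-1$. Since $\lambda\rho^2\ge\lambda^{1/2}$, integration by parts gives $K_\ft(x)=O(\lambda^{-10}(1+|x|)^{-10})$ outside the box $\{|x|_\infty\le C,\ |x_i|\le C\rho\}$. Lemma \ref{L2} gives $\|T\|_{2\to3}\lesssim1$. Tiling $\R^3$ by translates of the box and using H\"older's inequality, we get
\[ \|T\|_{2\to2}\lesssim\rho^{1/6}. \]
It is therefore enough to find an absolute $q>2$ such that
\begin{equation}\label{poly}
\|T\|_{q\to q}\lessapprox\lambda^{\beta(q)}.
\end{equation}
Indeed, interpolation then gives the bound $\rho^c\lambda^{\beta(q_3)}$ on $L^{q_3}$ for some $q_3>2$, and this can be summed in $\rho$.

Since $|K_\ft(x)|\lesssim\lambda^2(1+|x|)^{-10}$, \eqref{poly} is trivial unless $\delta$ is $\rho$-small. In particular the smallest $\rho$ is disposed of. With $v$ as in \eqref{lv}, we shall show
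\begin{equation}\label{L1}
\|Tf\|_{L^1([0,1]^3)}\lessapprox\lambda^{\beta(v')}\|f\|_{v'}.
\end{equation}
Interpolating with the $L^2\to L^3$ bound, with a small weight on \eqref{L1}, gives an $L^q\to L^s([0,1]^3)$ bound $\lessapprox\lambda^{\beta(q)}$ with $s\ge q>2$. Translation invariance and the decay of $K_\ft$ then yield \eqref{poly}.

To prove \eqref{L1}, we may assume by reflection and conjugation that $b$ is supported in the positive orthant, and keep only the term $e^{i|\xi_\ft|}a_+(\xi_\ft)$. Linearize the supremum by a measurable $\ft(x)$. Decompose $K_\ft=\sum_\theta K^\theta_\ft$, where $\theta\in\delta^{1/2}\Z^2$ and $K_\ft^\theta$ is smoothly localized to $|(\xi_1,\xi_2)/\xi_3-\theta|\lesssim\delta^{1/2}$. At the cost of a factor $\lessapprox1$, we may restrict $\theta$ to a disc $D$, and $x$ to the set $X$ on which $z(x)$ lies in a cube $Z$, as in Section \ref{statements}. The standard kernel estimate \cite{SSS} reads
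\[ |K_\ft^\theta(x-y)|\lessapprox\delta^{-1}\Big(1+\frac{|h_z(\theta)-y\cdot(\theta,1)|}\delta+\frac{|\nabla h_z(\theta)-(y_1,y_2)|}{\delta^{1/2}}\Big)^{-4}. \]
Let $|g|\le1$ and $H_\theta(y)=\int_Xg(x)K^\theta_{\ft(x)}(x-y)\,dx$. The map $y\mapsto(y\cdot(\theta,1),y_1,y_2)$ preserves measure, so Young's inequality gives $\|H_\theta\|_v^v\lessapprox\delta^{2-v}\sum_P|X_{\theta,P}|^v$. The Fourier transforms of the $H_\theta$ lie in boundedly overlapping sectors. Hence, by interpolation between $L^1$ and $L^2$ and by \eqref{lv},
\[ \Big\|\sum_\theta H_\theta\Big\|_v^v\lessapprox\sum_\theta\|H_\theta\|_v^v\lessapprox\delta^{2-v}. \]
Since $\delta^{2/v-1}=\lambda^{\beta(v')}$, this is the dual form of \eqref{L1}. \qed

\subsection{Proof of Proposition \ref{sum}}
By symmetry let $i=1$. Choose $\psi\in C_c^\infty(B(0,1/2))$ such that $\widehat\psi$ has no zero on $\mathbb A_0$ and vanishes to order $2d$ at the origin. Choose $\varphi\in C_c^\infty(-1/2,1/2)$ such that $\widehat\varphi$ has no zero on $[-2,2]$. Put $\Psi=\psi*_12^{-l/2}\varphi(2^{-l/2}\cdot)$. Then $f=\Psi*\tilde f$ with $\|\tilde f\|_q\lesssim\|f\|_q$. So it suffices to prove the inequality, for all $f\in L^q$, with the operators
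\[ T_jf=\sup_{\ft\in2^j\I}|f*K_\ft|,\qquad K_\ft=\Psi*\sigma_\ft. \]
The part of $\psi$ at frequency $2^n$ has $L^1$ norm $O(2^{-2d|n|})$. Thus Proposition \ref{local} and scaling give
\begin{equation}\label{Tj}
\|T_j\|_{q_d\to q_d}\lesssim2^{j\beta(q_d)}.
\end{equation}
For $\ft\in2^j\I$ we have
\[ V_j^2|K_\ft(x)|\lesssim2^{-l/2}\big|\{|s|\le2^{l/2}:|F_{0,\ft}(x-se_1)|\le C2^{-j}\}\big|. \]
The right side is $O(1)$ and vanishes unless $|F_{0,\ft}(x)|\lesssim2^{l/2-j}$. It is $O(2^{-l/4})$ when $|x_1|\ge2^{j-l/4+1}$, because there $|\partial_1F_{0,\ft}(x-se_1)|\gtrsim2^{-j-l/4}$. With $d\nu_j=2^{-jd}dx$, it follows that
\begin{equation}\label{axis}
\big\|V_j^2\sup_{\ft\in2^j\I}|K_\ft|\big\|_{L^q(\nu_j)}\lesssim2^{-l/(4q)}.
\end{equation}

Let $Q$ range over the dyadic cubes of side $2^j$, $j=j(Q)\ge l$. For each $Q$ choose a measurable $\ft(x)\in2^j\I$ and $g$ with $\|g\|_{L^{q'}(\nu_j)}=1$ such that
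\[ h_Q(y)=\chi_Q(y)V_j^2\int K_{\ft(x)}(x-y)g(x)\,d\nu_j(x) \]
satisfies $V_j^2\|T_j(f\chi_Q)\|_{L^q(\nu_j)}\le2|\int fh_Q|$. Since $T_j(f\chi_Q)$ is supported in a fixed dilate of $Q$, our task is to show
\begin{equation}\label{goal}
\sum_QV_j^{1-q}\Big|\int fh_Q\Big|^q\lesssim2^{-cl}\|f\|_q^q.
\end{equation}
By \eqref{axis}, $\|h_Q\|_\infty\lesssim2^{-l/(4q)}$. By H\"older's inequality, \eqref{Tj} and duality, $\int|h_Q|^{q_d'}\lesssim V_j$. Fix a dyadic $\gamma\lesssim2^{-l/(4q)}$ and set
\[ R_Q=\{|h_Q|>\gamma\},\qquad\mu_Q=\gamma^{-q_d'}V_j,\qquad U_n=\bigcup_{j(Q)=n}R_Q. \]
Then $|R_Q|\lesssim\mu_Q$. Also, by H\"older's inequality, $\nu_j\{x:K_{\ft(x)}(x-y)\ne0\}\gtrsim\gamma^q$ for $y\in R_Q$. So for $l\le n\le j$, Proposition \ref{points} applies to a translate of $2^{-j}(R_Q\cap U_n)$ with $\delta=2^{-j}$, $r=2^{n-j}$ and $\Lambda=C\gamma^{-C}$. We obtain
\[ |R_Q\cap U_n|\lesssim\mu_Q\min\big(1,\gamma^{-C}2^{-c\min(n,j-n)}\big). \]
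Let $L=\log(2+1/\gamma)$, let $k\ge2$ be an integer, and let $\mathcal Q$ be a finite family of cubes. Singling out the largest cube in each product and using Minkowski's inequality, we find
\[ \int\Big(\sum_{Q\in\mathcal Q}\chi_{R_Q}\Big)^k\le k\sum_{Q\in\mathcal Q}\Big(\sum_{l\le n\le j(Q)}|R_Q\cap U_n|^{\frac1{k-1}}\Big)^{k-1}\le C_kL^{k-1}\sum_{Q\in\mathcal Q}\mu_Q. \]
By H\"older's inequality, the map $f\mapsto(\mu_Q^{-1}\int_{R_Q}|f|)_Q$ is therefore of weak type $(k',k')$ with respect to the weights $\mu_Q$, with norm $O(L)$. It is also bounded on $L^\infty$. Taking $k'<q$ and interpolating, we get $\sum_Q\mu_Q^{1-q}(\int_{R_Q}|f|)^q\lesssim L^q\|f\|_q^q$, that is,
\[ \Big(\sum_QV_j^{1-q}\Big(\gamma\int_{R_Q}|f|\Big)^q\Big)^{1/q}\lesssim L\gamma^{1-q_d'/q'}\|f\|_q. \]
Since $q'>q_d'$, summation over $\gamma\lesssim2^{-l/(4q)}$ proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{main}}\label{global}

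We argue by induction on $d$. Let $M_s$ be the composition of the $d$ one-dimensional Hardy--Littlewood maximal operators. Fix $\Phi$ on $\R$ with $\Phi(s)\sim(1+s^2)^{-1}$ and $\supp\widehat\Phi\subset[-1,1]$. For $\bm\in\Z^d$ put $\Phi_\bm(x)=\prod_i2^{m_i}\Phi(2^{m_i}x_i)$. The part with low frequency in some variable will be controlled by
\[ \M_0f=\sum_{i=1}^d\sup_\ft|f|*(\sigma*_i\Phi)_\ft. \]

\begin{lem}\label{low}
There is $q_*<p_d$ such that $\M_0$ is bounded on $L^q$ for $q>q_*$.
\end{lem}

\begin{proof}
The strong spherical maximal operator $\M'$ in $\R^{d-1}$ is bounded on $L^p$ for $p>p_*$. Here $p_*=4$ if $d=3$, by \cite{LLO1}, and $p_*=d/(d-2)$ if $d\ge4$, by the induction hypothesis. Take $i=d$. We have $\sigma*_d\Phi(x)\lesssim(1-|x'|^2)_+^{-1/2}\Phi(x_d)$. So it suffices to bound $\sum_{n\ge0}2^{-n/2}\mathcal N_n$, where $\mathcal N_n$ is the maximal average over the coordinate dilates of $\{2^{-n-1}<1-|x'|^2\le2^{-n}\}$ in $\R^{d-1}$. The norm of $\mathcal N_n$ is $O(2^n)$ on $L^p$ for $p>1$, by the strong maximal theorem. It is $O(1)$ for $p>p_*$, since $\mathcal N_nf\le\M'|f|$. By interpolation the series converges if $1/q<(1+1/p_*)/2$. Thus $q_*=8/5$ works for $d=3$, and $q_*=d/(d-1)$ for $d\ge4$.
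\end{proof}

Let $\phi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $L^i_k$ have the multiplier $\phi(2^{-k}\xi_i)$. Put $P_\bm=\prod_i(L^i_{m_i}-L^i_{m_i-1})$, and let $\widetilde P_\bm$ be similar operators with $P_\bm\widetilde P_\bm=P_\bm$. For each $\bk\in\Z^d$,
\begin{equation}\label{LP}
\mathrm{Id}=\sum_{i=1}^dL^i_{k_i}\prod_{n<i}(\mathrm{Id}-L^n_{k_n})+\sum_{\bn\in\{1,2,\dots\}^d}P_{\bk+\bn}.
\end{equation}
We use this for $\ft\in\I_\bk=\prod_i[2^{-k_i},2^{1-k_i}]$. Write $\bn=j\one-\bl$, where $\one=(1,\dots,1)$ and $j=\max_in_i$. Then $\min_il_i=0$ and $l:=\max_il_i<j$. Define
\[ U^\bl_{j,\bm}g=\sup_{\ft\in\I_{\bm+\bl-j\one}}|P_\bm g*\sigma_\ft|\quad\text{if }j>l, \]
and $U^\bl_{j,\bm}=0$ otherwise. For $f\in C_c^\infty$, \eqref{LP} gives
\begin{equation}\label{split}
\M f\lesssim\M_0M_sf+\sum_{j\ge1}\M_jf,\qquad\M_jf:=\sum_\bl\sup_\bm U^\bl_{j,\bm}\widetilde P_\bm f.
\end{equation}

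Let $\Omega=\{1,2,\dots\}\times\R^d$ carry the measure $2^{-j(\alpha+1)}dx$ on its $j$-th sheet, so that
\[ \|(V_jG_j)_j\|_{L^q(\Omega)}^q=\sum_j2^{-jq\beta(q)}\|G_j\|_q^q. \]
Consider the operator $\mathcal U^\bl:(g_\bm)_\bm\mapsto(V_jU^\bl_{j,\bm}g_\bm)_{j,\bm}$. Rescaling the $i$-th variable by $2^{m_i+l_i}$ and applying Proposition \ref{sum}, we have
\begin{equation}\label{diag}
\|\mathcal U^\bl\|_{L^q(\ell^q)\to L^q(\Omega;\ell^q)}\lesssim2^{-cl},\qquad1<q<q_d.
\end{equation}

\begin{lem}\label{boot}
There are $q_*<q_0<p_d<q_1$ such that $\mathcal U^\bl$ maps $L^q(\ell^2)$ to $L^q(\Omega;\ell^\infty)$ with norm $O(2^{-cl})$ for $q=q_0,q_1$.
\end{lem}

\begin{proof}
Fix $q=q_0\in(q_*,p_d)$, so that $q<2$ and $\beta(q)>0$. We restrict to $j\le J$ and prove bounds independent of $J$. Let
\[ N_jf=\sup_\bk\sup_{\ft\in\I_\bk}|\Phi_{\bk+j\one}*f*\sigma_\ft|, \]
and let $B$ be the norm of $f\mapsto(V_jN_jf)_{j\le J}$ from $L^q$ to $L^q(\Omega)$. It is finite because $N_jf\le C_jM_sf$. Since $|P_\bm g|\lesssim\Phi_\bm*|g|\lesssim\Phi_{\bm+\bl}*M_sg$, we have
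\[ \sup_\bm U^\bl_{j,\bm}g_\bm\lesssim N_jM_s\big(\sup_\bm|g_\bm|\big). \]
Hence
\begin{equation}\label{infty}
\|\mathcal U^\bl\|_{L^{q_0}(\ell^\infty)\to L^{q_0}(\Omega;\ell^\infty)}\lesssim B.
\end{equation}
Linearizing the suprema in $\ft$ and interpolating with \eqref{diag}, we get
\begin{equation}\label{two}
\|\mathcal U^\bl\|_{L^q(\ell^2)\to L^q(\Omega;\ell^2)}\lesssim2^{-cl}B^{1-q/2}.
\end{equation}
Now apply \eqref{LP} to $\Phi_{\bk+j\one}*f$. Only terms with $\max_in_i=j-s$, $s\ge0$, survive in the second sum. Thus
\[ N_jf\lesssim\M_0M_sM_sf+\sum_{s=0}^{j-1}\sum_\bl\sup_\bm U^\bl_{j-s,\bm}\big(\Phi_{\bm+\bl+s\one}*\widetilde P_\bm f\big). \]
For fixed $s$ and $\bl$, the sequence in parentheses does not depend on $j$. Its $L^q(\ell^2)$ norm is $O(\|f\|_q)$ by the Fefferman--Stein and Littlewood--Paley inequalities. So Lemma \ref{low} and \eqref{two} give
\[ B\lesssim1+\sum_{s\ge0}2^{-s\beta(q)}\sum_\bl2^{-cl}B^{1-q/2}\lesssim1+B^{1-q/2}. \]
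Therefore $B\lesssim1$, and \eqref{two} is the assertion for $q_0$.

If $d=3$, take $q_1\in(2,q_3)$ and use \eqref{diag} with $\ell^2\subset\ell^{q_1}$. If $d\ge4$, interpolate \eqref{infty} with \eqref{diag} at an exponent $u<2$. This gives the $\ell^2$-valued bound for $1/q_1=1/2+(1-u/2)/q_0$, and $q_1>p_d$ if $u$ is close to $2$.
\end{proof}

Let $p=p_d$, and let $f\in C_c^\infty$ satisfy $|f|\le\chi_E$. Put $G_j=V_j\M_jf$ and
\[ S=\sum_{j\ge1}V_j^{-p}(G_j^{q_0}+G_j^{q_1}). \]
Since $V_j^{-p}=2^{-j(\alpha+1)}$, Lemma \ref{boot} and the Littlewood--Paley inequality give $\int S\lesssim|E|$. We have $G_j\le(V_j^pS)^{1/q}$ for $q=q_0,q_1$. As $q_0<p<q_1$, it follows that
\[ \sum_j\M_jf\le S^{1/p}\sum_j\min_{q\in\{q_0,q_1\}}(V_jS^{1/p})^{p/q-1}\lesssim S^{1/p}. \]
This is a pointwise form of Bourgain's summation argument \cite{B1}. With \eqref{split} and Lemma \ref{low} it yields $\|\M f\|_p\lesssim|E|^{1/p}$. By monotone convergence $\|\M\chi_E\|_p\lesssim|E|^{1/p}$ for open $E$, and then for Borel $E$ by outer regularity. For general $f$, use $|f|\le\sum_{n\in\Z}2^{n+1}\chi_{\{|f|>2^n\}}$ and the triangle inequality. \qed

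\section{Incidence estimates}\label{incidence}

\subsection{Semialgebraic sets}
A set has \emph{bounded complexity} if it is described by $O(1)$ polynomial equations and inequalities of degree $O(1)$, with arbitrary real coefficients. A function has bounded complexity if its graph does. We use the following standard facts; see \cite{BCR,BPR}.
\begin{enumerate}
\item[(S1)] A set of bounded complexity has $O(1)$ connected components. Its image under a coordinate projection has bounded complexity, and the projection has a section of bounded complexity. A semialgebraic function is smooth near almost every point of its domain.
\item[(S2)] If $Y\subset[-C,C]^n$ has bounded complexity and contains no ball of radius $s$, then $|Y|\lesssim s$. (Such a set lies in the $s$-neighborhood of a hypersurface of bounded degree, so \cite{W} applies.)
\item[(S3)] If $u$ is a function of bounded complexity on $Y\subset[-C,C]^n$, then $\int_Y|\nabla u|\lesssim\sup|u|$. (On each line, $u$ has $O(1)$ intervals of monotonicity.)
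\item[(S4)] A continuous semialgebraic function on a closed semialgebraic set has at most polynomial growth \cite[Proposition 2.6.2]{BCR}. A semialgebraic function of $\delta>0$ which tends to $0$ as $\delta\to0$ is $O(\delta^c)$ near $0$.
\end{enumerate}

\subsection{Proof of Proposition \ref{points}}
If $\Lambda\delta>r$, the conclusion follows from (ii). Otherwise we replace $\delta$ by $\Lambda\delta$, so we may assume that the shells in (i) are $A^\delta(x,\ft(x))$. Only centers in $\mathbb B=[-3,4]^d$ matter. Put $\epsilon=\max(r,\delta/r)$ and $n=2d+1$. For polynomials $F_a=F_{x^a,\ft^a}$ with $(x^a,\ft^a)\in\mathbb B\times\I$, $1\le a\le n$, define
\begin{align*}
W&=\{y\in[0,1]^d:|F_a(y)|\le\delta\text{ for all }a\},\\
Y&=\Big\{x\in\mathbb B:F_{x,\ft}=\sum_ac_aF_a\text{ for some }\ft\in\I\text{ and }|c_a|\le1\Big\}.
\end{align*}

\begin{lem}\label{cover}
If $|Y|\ge\eta$, $0<\eta\le1$, then $W$ is covered by $O(\eta^{-C}\epsilon^cr^{-\alpha})$ cubes of side $r$.
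\end{lem}

\begin{proof}
For $I\subset\{1,\dots,d\}$ let $\pi_I$ be the coordinate projection onto $\R^I$, and set $|\pi_\emptyset W|=1$. We start from the Vitushkin type bound (cf. \cite{YC})
\begin{equation}\label{vit}
C\sum_Ir^{-|I|}|\pi_IW|
\end{equation}
for the number of cubes needed. To see it, take a grid $v+r\Z^d$. If a closed cube of the grid meets $W$, choose a face of least dimension that meets $W$. The relative interior of this face contains a component of the intersection of $W$ with the flat spanned by the face. By (S1), the number of such cubes is $\lesssim\sum_I\#(\pi_IW\cap\pi_I(v+r\Z^d))$. Averaging over $v$ gives \eqref{vit}. The terms with $|I|<\alpha$ are $O(r^{-\alpha+1/2})$.

Next let $|I|>\alpha$, and let $W^\delta$ be the $\delta$-neighborhood of $W$. For each $x\in Y$, $W^\delta$ lies in some $A^{C\delta}(x,\ft)$. So if $2^{-j}\sim\delta$, then $\M_{loc}(\Phi_{j\one}*\chi_{W^\delta})\gtrsim\delta^{-1}|W^\delta|$ on $Y$. Fix $1<q<p_d$. Summing Proposition \ref{local} over the frequencies $\lesssim2^j$, we obtain
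\[ \eta^{1/q}\delta^{-1}|W^\delta|\lesssim\delta^{-\beta(q)}|W^\delta|^{1/q}. \]
Thus $|W^\delta|\lesssim\eta^{-C}\delta^{\alpha+1}$, and $W$ is covered by $O(\eta^{-C}\delta^{-\alpha})$ cubes of side $\delta$. The term in \eqref{vit} is then $\lesssim\eta^{-C}r^{-\alpha}(\delta/r)^{|I|-\alpha}$, as required.

Finally let $|I|=\alpha$, which occurs only for odd $d$. It suffices to prove $\min(|Y|,|\pi_IW|)\lesssim\delta^c$, since this gives $|\pi_IW|\lesssim\eta^{-1}\delta^c$. Let $s(\delta)$ be the supremum of the $s\ge0$ such that, for some choice of the $F_a$, both $Y$ and $\pi_IW$ contain a ball of radius $s$. This function is semialgebraic, so by (S2) and (S4) we need only show that $s(\delta)\to0$ as $\delta\to0$.

If not, compactness gives $F_1,\dots,F_n$ for which $Y$ and $\pi_IW$ contain balls with $\delta=0$. The span of the $F_a$ contains all multiples of some $F_{x,\ft}$ for each $x\in Y$, so its dimension is at least $d+1$. Hence the restrictions to $W$ of the $2d+1$ functions $1,y_i,y_i^2$ span a space of dimension at most $d=2\alpha+1$. The $2\alpha+1$ functions $1,y_i,y_i^2$, $i\in I$, are independent on $W$, so they form a basis. Thus for each $m$ there are polynomials $P_m,R_m$ on $\R^I$ of degree at most $2$ with $y_m=P_m(\pi_Iy)$ and $y_m^2=R_m(\pi_Iy)$ on $W$. Then $P_m^2=R_m$ on a ball, so $P_m$ is affine. It follows that $W$ contains a line segment. This is impossible, because $W$ lies on an ellipsoid.
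\end{proof}

The polynomials $F_{x,\ft}$ lie in a vector space of dimension $n$. So among any $n+1$ of them, one is a combination of the others with coefficients in $[-1,1]$. Taking $\ft^a=\ft(x^a)$ and using (i) and symmetry, we get
\begin{align*}
\Lambda^{-n-1}|E|&\le\int_{\mathbb B^{n+1}}\Big|E\cap\bigcap_{a=0}^nA^\delta(x^a,\ft^a)\Big|\,dx^0\cdots dx^n\\
&\le(n+1)\int_{\mathbb B^n}|Y|\,|E\cap W|\,dx^1\cdots dx^n.
\end{align*}
By (ii) and Lemma \ref{cover}, the last integrand is $\lesssim\Lambda\delta^{\alpha+1}(\eta+\eta^{-C}\epsilon^c)$ for any $0<\eta\le1$. Choose $\eta$ to be a small power of $\epsilon$. \qed

\subsection{Pairs of ellipsoids in $\R^3$}\label{pairs}
In the rest of this section $d=3$, and we use the notation of Section \ref{statements}. Let $D^*$ be the closed disc concentric with $D$ of radius $2\varepsilon$. Put $R=|(\theta,1)_\ft|$, $\omega=(\theta,1)_\ft/R$ and $w_i=\omega_i^2$. Then
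\begin{equation}\label{dz}
\partial_{x_i}h=\frac R{t_i}\sqrt{w_i},\qquad\partial_{t_i}h=\frac R{t_i}w_i.
\end{equation}
For fixed $\ft$, the map $\theta\mapsto w$ is a diffeomorphism of $(0,\infty)^2$ onto the open triangle $\{w_i>0,\ \sum w_i=1\}$, with inverse $\theta_i=(t_3/t_i)\sqrt{w_i/w_3}$. For $\theta\in D^*$ we have $w_i\gtrapprox1$, and the derivatives of any fixed order of both maps are $\lessapprox1$.

On the triangle, the $w_i$ form a basis of the affine functions, and the Hessians $-\frac14w_i^{-3/2}dw_i^2$ of the $\sqrt{w_i}$ form a basis of the quadratic forms. So by \eqref{dz} the square matrices
\[ D_\ft(h,\nabla_\theta h),\qquad D_z(h,\nabla_\theta h,\nabla_\theta^2h) \]
have inverses of norm $\lessapprox1$. Let $\mathsf A_1=D_z(h,\nabla_\theta h)$ and $\mathsf A_2=D_z\nabla_\theta^2h$, evaluated at the centers of $Z$ and $D$. Eliminating $\dot\ft$, we can write
\[ \mathsf A_2\dot z=\mathsf H\dot x+\mathsf B\mathsf A_1\dot z,\qquad\dot z=(\dot x,\dot\ft). \]
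Here $\mathsf H$ is an isomorphism of $\R^3$ onto the symmetric $2\times2$ matrices, and $\mathsf H$, $\mathsf H^{-1}$, $\mathsf B$ have norms $\lessapprox1$. With $\|\cdot\|$ the operator norm, define
\[ \mathcal C=\{u\in\R^3:|\operatorname{tr}\mathsf Hu|\le\tfrac12\|\mathsf Hu\|\},\qquad\Pi=\{u:\operatorname{tr}\mathsf Hu=0\}. \]
For $u\in\mathcal C$, both eigenvalues of $\mathsf Hu$ have modulus at least $\frac12\|\mathsf Hu\|$. The cone $\mathcal C$ contains every vector that makes a $\rho$-small angle with the plane $\Pi$.

\begin{lem}\label{pair}
There is $\varepsilon=c\rho^C$ such that the following holds when $\delta$ is $\rho$-small. Let $z,z'\in Z$, $x-x'\in\mathcal C$, $r=|x-x'|>0$ and $\psi=h_z-h_{z'}$.
\begin{enumerate}
\item[(a)] For $b>0$, the set $\{\theta\in D^*:|\psi|+|\nabla\psi|\le b\}$ has diameter $\lessapprox b/r$.
\item[(b)] There are $\lessapprox r^{-3/2}$ points $\theta\in\Theta$ with $|\psi(\theta)|\le\delta$ and $|\nabla\psi(\theta)|\le\delta^{1/2}$.
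\item[(c)] If $\theta$ is such a point and $r\ge\delta^{1/4}$, then $\psi$ has a unique critical point $\theta^*\in D^*$. It satisfies $|\theta^*-\theta|\lessapprox\delta^{1/2}/r$ and $|\psi(\theta^*)|\lessapprox\delta/r$.
\end{enumerate}
\end{lem}

\begin{proof}
On $D^*$ we have, with constants independent of $\varepsilon$,
\begin{equation}\label{jet}
(\psi,\nabla\psi,\nabla^2\psi)=(\mathsf A_1,\mathsf A_2)(z-z')+O(\rho^{-C}\varepsilon|z-z'|).
\end{equation}
Take $\varepsilon$ to be $\rho$-small. If the set in (a) is not empty, \eqref{jet} gives $|z-z'|\lessapprox r+b$, and then $\nabla^2\psi=\mathsf H(x-x')+O(\rho^{-C}(b+\varepsilon r))$ on $D^*$. If $b/r$ is not $\rho$-small, (a) is trivial. If it is, then
\begin{equation}\label{hess}
\|\nabla^2\psi-\mathsf H(x-x')\|\le\tfrac14\|\mathsf H(x-x')\|\quad\text{on }D^*.
\end{equation}
Hence $|\nabla\psi(\theta)-\nabla\psi(\theta')|\gtrapprox r|\theta-\theta'|$, which proves (a).

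In (c), \eqref{hess} applies with $b=2\delta^{1/2}$. So $\theta'\mapsto\theta'-[\mathsf H(x-x')]^{-1}\nabla\psi(\theta')$ has Lipschitz constant at most $1/2$ on $D^*$, and it preserves a disc about $\theta$ of radius $\lessapprox\delta^{1/2}/r$, which lies in $D^*$. Its fixed point is $\theta^*$, and Taylor's formula bounds $\psi(\theta^*)$.

For (b), let $S\subset D^*$ be the union of the discs of radius $\frac12\delta^{1/2}$ about the points in question. On $S$ we have $|\psi|\lessapprox\delta$ and $|\nabla\psi|\lessapprox\delta^{1/2}$, so $S$ has diameter $\lessapprox\delta^{1/2}/r$ by (a). By \eqref{jet} there are a unit vector $e$ and $n\in\{0,1,2\}$ with $|\partial_e^n\psi|\gtrapprox r$ throughout $D^*$. Thus each line parallel to $e$ meets $S$ in length $\lessapprox(\delta/r)^{1/2}$. It follows that $|S|\lessapprox\delta r^{-3/2}$.
\end{proof}

\subsection{Ellipsoids tangent to several given ones}
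Suppose an ellipsoid stays tangent to a fixed surface while its center moves freely. Then the three derivatives of its support function with respect to the center vanish at the direction of tangency. The next lemma shows that they cannot all be small along a curve.

\begin{lem}\label{curve}
Fix $z\in Z$ and a $3\times3$ matrix $\mathsf L$, and let $g(\theta)=(\nabla_xh+\mathsf L\nabla_\ft h)(z,\theta)$. Suppose $|g|\le\epsilon$ on a connected subset of $D^*$ that contains $\theta^0$ and a point at distance at least $s>0$ from $\theta^0$. If $|\nabla g(\theta^0)|\le\Lambda s$ with $\Lambda\ge1$, then $\epsilon\gtrapprox\Lambda^{-C}s^2$.
\end{lem}

\begin{proof}
We may assume $\epsilon\le s^2$. By \eqref{dz}, $G_i=t_ig_i/R$ is the sum of $\sqrt{w_i}$ and a linear function of $w$. Let $w^0$ correspond to $\theta^0$. The linear map $\mathsf E=s^{-1}DG(w^0)$ on the plane $\{\sum v_i=0\}$ has norm $\lessapprox\Lambda$. By connectedness there are vectors $v^0=0,v^1,\dots,v^4$ in this plane with $|v^a|\le1$, $|v^a-v^b|\gtrapprox1$ for $a\ne b$, $w_i^0+sv_i^a\gtrapprox1$, and $|G(w^0+sv^a)|\lessapprox\epsilon$. Now
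\[ \frac{G_i(w^0+sv)-G_i(w^0)}{s^2}=(\mathsf Ev)_i-\frac{v_i^2}{2\sqrt{w_i^0}\big(\sqrt{w_i^0+sv_i}+\sqrt{w_i^0}\big)^2}=:\Xi_i(v), \]
and the right side makes sense for $s=0$ too. Regard $\max_a|\Xi(v^a)|$ as a function of $(M,s,w^0,\mathsf E,v^1,\dots,v^4)$ on the closed semialgebraic set given by
\begin{gather*}
M\ge1,\quad0\le s\le1,\quad\textstyle\sum_iw_i^0=1,\quad\sum_iv_i^a=0,\quad|v^a|\le1,\\
M(w_i^0+sv_i^a)\ge1,\quad M|v^a-v^b|\ge1\quad(0\le a,b\le4,\ a\ne b).
\end{gather*}
It is continuous and semialgebraic. If it has no zero, (S4) applied to its reciprocal gives $\max_a|\Xi(v^a)|\gtrsim(M+\|\mathsf E\|)^{-C}$, and the lemma follows. So suppose that $\Xi(v^a)=0$ for all $a$.

If $s=0$, each $v_i^2$, and hence each quadratic form on the plane, agrees with a linear function at the five points $v^a$. The restrictions of the affine functions to these points then form an algebra that contains $1$ and separates points. Such an algebra has dimension $5$, but this one has dimension at most $3$.

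If $s>0$, consider the five distinct points of $\mathbb S^2$ with coordinates $\omega_i=\sqrt{w_i^0+sv_i^a}$. On them each $\omega_i$ is an affine function of $w$, so the functions $1,\omega_i,\omega_i^2$ span a space of dimension at most $3$. Hence the points lie on a circle. As they are not collinear, $1,\omega_1,\omega_2,\omega_3$ already span this space. Choose $i$ so that $\omega_i$ is not constant on the circle. Then $\omega_i^2$ minus some affine function of $\omega$ is a trigonometric polynomial of degree exactly $2$ with five zeros, which is impossible.
\end{proof}

By (S1) there is an absolute integer $k$ such that every set $\{\theta\in D^*:|g(\theta)|\le\epsilon\}$, with $g$ of the above form, has fewer than $k$ components.

\begin{lem}\label{star}
Let $z_1,\dots,z_k\in Z$ have centers with $x^a-x^b\in\mathcal C$ and $|x^a-x^b|\ge r_1>0$ for $a\ne b$. Let $\Delta>0$ and $L\ge1$. Let $Y$ be the set of $x$ for which there are $z=(x,\ft)\in Z$ and $\theta^1,\dots,\theta^k\in D^*$ with
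\[ \nabla(h_z-h_{z_a})(\theta^a)=0,\quad|(h_z-h_{z_a})(\theta^a)|\le\Delta,\quad|\theta^a-\theta^b|\ge L\Delta^{1/2}\quad(a\ne b). \]
Then $|Y|\lessapprox r_1^{-1}L^{-c}$.
\end{lem}

\begin{proof}
Let $\eta=|Y|>0$. By (S1) we may choose $z=\tilde z(x)$ and $\theta^a=\theta^a(x)$ of bounded complexity on $Y$. For almost every $x\in Y$, the function $g_x(\theta)=\nabla_x[h(\tilde z(x),\theta)]$ is defined and has the form in Lemma \ref{curve}. Since $\theta^a(x)$ is a critical point,
\[ \nabla_x\big[(h_{\tilde z(x)}-h_{z_a})(\theta^a(x))\big]=g_x(\theta^a(x)). \]
By (S3) and Chebyshev's inequality, there is $Y'\subset Y$ with $|Y'|\ge\eta/2$ on which $|D\tilde z|\le C/\eta$ and $|g_x(\theta^a(x))|\le C\Delta/\eta$ for all $a$. For $x\in Y'$, two of the points $\theta^a(x)$ lie in the same component of $\{\theta\in D^*:|g_x|\le C\Delta/\eta\}$.

For $a\ne b$ and dyadic $s\in[\frac12L\Delta^{1/2},1]$, let $Y_{a,b,s}=\{x\in Y:s\le|\theta^a-\theta^b|<2s\}$. This set has bounded complexity. Let $Y'_{a,b,s}$ be the part of $Y'\cap Y_{a,b,s}$ where $\theta^a$ and $\theta^b$ lie in the same component, and suppose its outer measure $\eta'\le\eta$ is positive.

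For $x\in Y_{a,b,s}$, the function $\psi=h_{z_a}-h_{z_b}$ satisfies $|\psi|+|\nabla\psi|\lessapprox s$ at $\theta^a(x)$. By Lemma \ref{pair}(a), there is $\bar\theta\in D^*$, independent of $x$, with $|\theta^a(x)-\bar\theta|\lessapprox s/r_1$. Therefore
\[ |\nabla(h_{\tilde z(x)}-h_{z_a})(\bar\theta)|\lessapprox s/r_1,\qquad x\in Y_{a,b,s}. \]
The derivative in $x$ of the vector on the left is $\nabla g_x(\bar\theta)$. So (S3) gives a point $x\in Y'_{a,b,s}$ with $|\nabla g_x(\bar\theta)|\lessapprox s/(r_1\eta')$. Since $|\nabla^2g_x|\lessapprox1/\eta$, the same bound holds for $\nabla g_x(\theta^a(x))$. Lemma \ref{curve} now gives $\Delta/\eta\gtrapprox(r_1\eta')^Cs^2$, whence $\eta'\lessapprox r_1^{-1}(\Delta/s^2)^c$. The sets $Y'_{a,b,s}$ cover $Y'$, and we conclude by summing over $a,b,s$.
\end{proof}

\subsection{Proof of Proposition \ref{plates}}
Call $X_{\theta,P}$ \emph{light} if its measure is at most $m$, and let $S$ be the sum to be estimated. We first slice the set of centers, in the spirit of \cite{HZ}. The cone $\mathcal C$ contains $e^\perp$ for all $e$ in a cap of $\mathbb S^2$ of measure $\gtrapprox1$. For $E\subset[0,1]^3$, the Cauchy--Schwarz inequality gives $|E|^2\lesssim\int_E\int_{e^\perp}\chi_E(x+u)\,du\,dx$. Averaging over the cap and using $\int_{\mathbb S^2}\int_{e^\perp}G\,du\,de=2\pi\int_{\R^3}G(u)|u|^{-1}du$, we get
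\[ |E|^2\lessapprox\iint_{E\times E}\frac{\chi_{\mathcal C}(x-x')}{|x-x'|}\,dx\,dx'. \]
Apply this to each light set and use Lemma \ref{pair}(b). We obtain $S\lessapprox\iint|x-x'|^{-5/2}$, the integral being over the pairs with $x-x'\in\mathcal C$ that lie in a common light set. Let $\mathcal G$ consist of those pairs which also satisfy $|x-x'|\ge r$. Then
\begin{equation}\label{S}
S\lessapprox\min\big(1,\ r^{1/2}+r^{-5/2}|\mathcal G|\big).
\end{equation}

Take $r=m^{c_1}$, where $c_1\le1/8$ is a small absolute constant. By \eqref{S} we may assume that $r$ is $\rho$-small, so that the constants implicit in $\lessapprox$ are at most $1/r$. Since $S\le m\,\#\Theta\lesssim m/\delta$, we may also assume $\delta\le m^{1/2}$, and so $r\ge\delta^{1/4}$. It suffices to show $|\mathcal G|\le r^3$. Suppose that $|\mathcal G|>r^3$.

For $(x,x')\in\mathcal G$, let $\theta^*(x,x')$ be the critical point of $h_{z(x)}-h_{z(x')}$ given by Lemma \ref{pair}(c). The critical value has modulus at most $\Delta:=\delta r^{-2}$. Put $K=m^{-1/4}\ge r^{-2}$. Each $x$ belongs to just one $X_{\theta,P}$ for each $\theta$, and $|\theta^*(x,x')-\theta|\le K\delta^{1/2}$ if $x,x'\in X_{\theta,P}$. So for any $x$ and any disc $D'$ of radius $K\delta^{1/2}$,
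\begin{equation}\label{spread}
|\{x':(x,x')\in\mathcal G,\ \theta^*(x,x')\in D'\}|\lesssim K^2m=m^{1/2}.
\end{equation}

Let $r_1=r^{2k}$ and $\tau=r^{2k+1}$. Cut $[0,1]^3$ into $O(1/\tau)$ slabs of thickness $\tau$ parallel to $\Pi$. Consider the tuples $(x,x^1,\dots,x^k)$ such that every $(x,x^a)$ is in $\mathcal G$ and all $x^a$ lie in one slab. By H\"older's inequality they form a set of measure $\gtrsim\tau^{k-1}r^{3k}$. Those with $|x^a-x^b|<r_1$ for some $a\ne b$ have measure $O(\tau^{k-1}r^{4k})$. By \eqref{spread}, those with $|\theta^*(x,x^a)-\theta^*(x,x^b)|<K\delta^{1/2}$ for some $a\ne b$ have measure $O(m^{1/2})$. If $c_1$ is small, the remaining tuples still have measure $\gtrsim\tau^{k-1}r^{3k}$. For these, $x^a-x^b$ makes an angle $O(r)$ with $\Pi$, so it lies in $\mathcal C$.

By Fubini's theorem we can fix $x^1,\dots,x^k$ so that the corresponding set of $x$ has measure $\gtrsim\tau^{k-1}r^{3k}$. This set is contained in the set $Y$ of Lemma \ref{star}, with $z_a=z(x^a)$ and $L=Kr\ge m^{-1/8}$. Hence $r^N\le m^{c}$, with absolute constants $N,c>0$ that do not depend on $c_1$. This is false if $c_1<c/N$. \qed

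\section{Proof of Theorem \ref{sharp}}

Sufficiency follows from Theorem \ref{main} and the inclusions between Lorentz spaces. For necessity we use the Knapp configuration (see \cite{HZ}). For $x\in[1,2]^d$, the choice $t_i^2=x_i(x_1+\dots+x_d)$ gives the ellipsoid
\[ \Gamma_x=\Big\{y:2\sum_iy_i=\sum_iy_i^2/x_i\Big\}. \]
It is centered at $x$, passes through the origin, and lies in $\mathcal K=\{|\sum_iy_i|\le|y|^2\}$. Note that $|\mathcal K\cap B(0,\ell)|\sim\ell^{d+1}$ for $\ell\le1$.

\subsection*{The condition $r\le1$}
Let $f(y)=|y|^{1-d}(\log\frac1{|y|})^{-1}\chi_{\mathcal K\cap B(0,1/2)}(y)$. Its decreasing rearrangement satisfies $f^*(u)\sim u^{-1/p_d}/\log\frac1u$ for small $u$. So $f\in L^{p_d,r}$ for every $r>1$, while $\M f=\infty$ on $[1,2]^d$.

\subsection*{The condition $s\ge p_d$}
Let $E_n$ be the isotropic dilate of $\mathcal K\cap B(0,2^{-n})$ of measure $1$. Then $\M\chi_{E_n}\gtrsim2^{-n(d-1)}$ on a set of measure $\sim2^{n(d+1)}$. For $E=E_1\cup\dots\cup E_N$ it follows that $(\M\chi_E)^*(u)\gtrsim u^{-1/p_d}$ when $1\le u\le c2^{N(d+1)}$. Thus boundedness implies $N^{1/s}\le C_{r,s}N^{1/p_d}$ for all large $N$.

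\subsection*{The case $d=2$}
As in \cite{STW} we use a Besicovitch set, but here curvatures take the place of directions. Near the origin, $\Gamma_x$ is given by
\[ y_1+y_2=\kappa(x)y_1^2+O(|y_1|^3),\qquad\kappa(x)=\tfrac12(x_1^{-1}+x_2^{-1})\in[\tfrac12,1]. \]
Let $B\subset[1,2]\times\R$ be a compact null set containing a segment $\{(u,\kappa u+b(\kappa)):1\le u\le2\}$ for each $\kappa\in[0,1]$. For large $N$ let $B_N$ be its $5/N$-neighborhood, and set
\[ E=\{y:y_1>0,\ \ell^{-2}(y_1^2,y_1+y_2)\in B_N\}. \]
Then $|E|\lesssim\ell^3|B_N|$. Suppose $n/N\le\kappa(x)<(n+1)/N$ and $\ell$ is small in terms of $N$. Then the arc of $\Gamma_x+(0,\ell^2b(n/N))$ near the origin with $\ell\le y_1\le\sqrt2\,\ell$ lies in $E$. So $\M\chi_E\gtrsim\ell$ at $x+(0,\ell^2b(n/N))$. As $\ell\to0$, the measure of the set of these points tends to $1$. A restricted weak type $(3,3)$ estimate would therefore give $1\lesssim|B_N|$, which is false for large $N$. Hence $\M$ maps no $L^{3,r}(\R^2)$ to any $L^{3,s}(\R^2)$. \qed

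\end{document}
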